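\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BL}{\mathbb L}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\HH}{\mathrm H}
\newcommand{\RR}{\mathbf R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\mathrm d}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\dFr}{\mathbf{Fr}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
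\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\crit}{crit}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\title{Framed sheaves on projective varieties and Quot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an effective divisor on a smooth complex projective variety $Y$ of dimension at least $3$, and assume that the intersection matrix of $D$ is not negative definite. We determine exactly when the moduli space of $D$-framed sheaves with Chern character $(r,0,\ldots,0,-n)$ is the Quot scheme $\Quot_{Y\setminus D}(\OO^{\oplus r},n)$. This is always the case if $D$ is nef of numerical dimension at least $2$. In numerical dimension at least $3$ we also treat normal varieties and arbitrary Chern characters, and on $\BP^m$ we treat framings along arbitrary subschemes. These results extend a theorem of Cazzaniga and Ricolfi on hyperplanes in $\BP^m$. We also lift their isomorphism to the derived moduli space, which proves their conjecture on obstruction theories in every rank.
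\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\subsection*{Key words} Framed sheaves, Quot schemes, nef divisors, Bogomolov inequality, derived critical loci.

\subsection*{2020 MSC} 14C05, 14D20, 14J60, 14N35.

\section{Introduction}

This paper studies when a moduli space of \emph{framed sheaves} is a \emph{Quot scheme}. We work over $\BC$. Let $Y$ be a normal projective variety of dimension $m\geq 2$, let $\emptyset\neq Z\subsetneq Y$ be a closed subscheme, and set $U=Y\setminus Z$. A $Z$-framed sheaf of rank $r$ consists of a torsion free sheaf $E$ of rank $r$ and a trivialisation $\phi$ of $E|_Z$. If a quotient of $\OO_Y^{\oplus r}$ is supported in $U$, its kernel comes with a $Z$-framing. For $Y$ smooth this defines a morphism
\[
\eta_{r,n}\colon \Quot_U(\OO^{\oplus r},n)\to \Fr_{r,n}(Y,Z)
\]
from the Quot scheme of length $n$ quotients to the moduli functor of $Z$-framed sheaves with Chern character $v_{r,n}=(r,0,\ldots,0,-n)\in\HH^*(Y,\BQ)$.

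Cazzaniga and Ricolfi \cite{CR} proved that for a hyperplane in $\BP^m$, and $n\geq1$, the morphism $\eta_{r,n}$ is an isomorphism precisely when $m\geq 3$ or $r=1$. Their proof relies on the splitting criterion of Abe--Yoshinaga \cite{AY}, which is specific to projective space.

We say that an effective divisor $D$ on a smooth $Y$ is of \emph{non-negative type} (resp.~of \emph{positive type}) if there are an ample divisor $H$ and an effective divisor $P\neq 0$ supported in $D$ such that $P^2\cdot H^{m-2}\geq 0$ (resp.~$>0$). Every nonzero nef effective divisor is of non-negative type, and so is every effective divisor with a moving multiple. The only divisors left out are those whose components have negative definite intersection matrix $(D_i\cdot D_j\cdot H^{m-2})$ for every $H$. Recall that the numerical dimension $\nu(D)$ of a nef divisor is the largest $k$ with $D^k\cdot H^{m-k}>0$.

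\smallbreak
Our main result, proved in Section \ref{sec:proofA}, reads as follows.

\begin{thm}\label{thmA}
Let $Y$ be a smooth projective variety of dimension $m\geq 2$, let $D\subset Y$ be an effective divisor of non-negative type, and fix $r\geq 2$. Then
\[
\eta_{r,n}\colon \Quot_{Y\setminus D}(\OO^{\oplus r},n)\to \Fr_{r,n}(Y,D)
\]
is an isomorphism for all $n\geq 0$ if and only if $m\geq 3$ and the following conditions hold:
\begin{itemize}
\item[(i)] $\HH^1(Y,\OO_Y(-D))=0$;
\item[(ii)] every line bundle $L$ on $Y$ with $L|_D\cong\OO_D$ and $c_1(L)^2=0$ in $\HH^4(Y,\BQ)$ is trivial.
\end{itemize}
If \textup{(i)} or \textup{(ii)} fails, then $\eta_{r,n}$ is an isomorphism for no $n$. If $D$ is of positive type, \textup{(i)} and \textup{(ii)} together are equivalent to $\HH^0(\OO_D)=\BC$. They always hold if $D$ is nef with $\nu(D)\geq 2$.
\end{thm}

The divisor may be singular, reducible or nonreduced. The hypothesis of non-negative type cannot be removed, even if $\Pic Y\to\Pic D$ is an isomorphism (Example \ref{ex:quintic}). The easier case $r=1$ is settled for every $Z$ in Proposition \ref{prop:rank1}.

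With more positivity, neither smoothness nor the condition on the Chern character is needed. Let $\Fr_r(Y,Z)$ be the moduli functor of \emph{all} $Z$-framed sheaves of rank $r$. Let $\Quot_U(\OO^{\oplus r})$ be the scheme of all quotients of $\OO_Y^{\oplus r}$ supported in $U$.

\begin{thm}\label{thmB}
Let $Y$ be a normal projective variety and fix $r\geq1$. Suppose that the preimage of $Z$ in some projective resolution of $Y$ is the support of a nef effective divisor of numerical dimension at least $3$. Then the natural morphism
\[
\eta_r\colon\Quot_U(\OO^{\oplus r})\to\Fr_r(Y,Z)
\]
is an isomorphism if and only if $\HH^0(\OO_Z)=\BC$ and $Z$ meets every prime divisor of $Y$.
\end{thm}

In particular, the Quot schemes of points of a normal affine variety of dimension at least $3$ parametrise the framed sheaves on any of its normal projective compactifications (Corollary \ref{cor:affine}).

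On projective space we obtain the answer for all $(m,Z,r,n)$.

\begin{thm}\label{thmC}
Fix $m\geq 2$, $r\geq 1$, $n\geq 0$ and a closed subscheme $\emptyset\neq Z\subsetneq\BP^m$. Then $\eta_{r,n}$ is an isomorphism if and only if $\HH^0(\OO_Z)=\BC$ and one of the following holds:
\begin{enumerate}
\item $r=1$;
\item $m\geq 3$ and $\dim Z\geq 1$;
\item $m=2$, $Z$ is a curve of degree $d$, and $n\leq\max(0,d-2)$.
\end{enumerate}
\end{thm}

So the hyperplane of \cite{CR} may be replaced by a line. For the hyperplane itself, we strengthen the isomorphism in a different direction.

\begin{thm}\label{thmD}
Let $D\subset\BP^m$ be a hyperplane, with $m\geq 3$. Then $\eta_{r,n}$ extends to an equivalence between the derived quiver moduli space $\mathbf X^{\st}$ of Section \ref{sec:dgquiver} and the derived moduli space $\dFr_{r,n}(\BP^m,D)$ of framed sheaves. For $m=3$, both are equivalent to the derived critical locus of $\Tr A_1[A_2,A_3]$ on the non-commutative Quot scheme.
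\end{thm}

It follows that the critical obstruction theory on $\Quot_{\BA^3}(\OO^{\oplus r},n)$ agrees with the obstruction theory of framed sheaves (Corollary \ref{cor:pot}), as conjectured in \cite{CR}. Ricolfi and Savvas \cite{RS} proved the corresponding statement for the Hilbert scheme, and compared two d-critical structures on the Quot scheme in every rank.

\smallbreak
The proofs of Theorems \ref{thmA}--\ref{thmC} do not compare tangent-obstruction theories, as is done in \cite{CR}. We show instead that a statement about \emph{points} in ranks $r$ and $r+1$ implies the isomorphism of \emph{functors} in rank $r$ (Proposition \ref{prop:criterion}). Representability is then a consequence. In other settings it has been derived from the theory of framed modules \cite{HLframed}; see \cite{BM,Oprea,AKL}.

The statement about points is a triviality criterion for reflexive sheaves. For vector bundles, Halic \cite{Halic} gave such criteria on smooth varieties, notably for semiample $(m-3)$-ample divisors. Bhatt and de Jong \cite[Thm.~2.1]{BdJ} treated ample divisors on normal varieties in positive characteristic. Like these works, the proof of Theorem \ref{thmB} follows Grothendieck's method of formal lifting and algebraisation \cite{SGA2}. In the situation of Theorem \ref{thmA}, nontrivial framed bundles can exist (Remark \ref{rmk:sharp}), and one has to use the Chern character. We prove semistability and then apply a theorem of Simpson. Semistable sheaves with Chern character $v_{r,n}$ were related to Quot schemes, without framings, by Guimar\~aes and Jardim \cite{GJ}.

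We do not classify the pairs $(Y,D)$ with negative definite intersection matrix. On surfaces other than $\BP^2$ we do not determine the finitely many $n$ for which $\eta_{r,n}$, with $r\geq2$, is an isomorphism.

\section{Framed sheaves and extendable framings}\label{sec:families}

In this section we reduce the comparison of the two moduli functors to a question about individual sheaves. We keep the notation $Y$, $Z$, $U$ of the introduction. Test schemes are of finite type over $\BC$, and $Y$ is assumed smooth whenever Chern characters appear.

\subsection{The two moduli functors}
The set $\Fr_r(Y,Z)(B)$ consists of the isomorphism classes of pairs $(\mathscr E,\Phi)$, where $\mathscr E$ is a $B$-flat coherent sheaf on $Y\times B$ with torsion free fibres of rank $r$, and $\Phi\colon\mathscr E|_{Z\times B}\simto\OO_{Z\times B}^{\oplus r}$. By Nakayama's lemma, a framed sheaf is locally free near $Z$. The subfunctor $\Fr_{r,n}(Y,Z)$ is defined by the condition $\ch(\mathscr E_b)=v_{r,n}$.

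The scheme $\Quot_U(\OO^{\oplus r})$ is open in the Quot scheme of $\OO_Y^{\oplus r}$, and $\eta_r$ sends a quotient to its kernel, framed by the inclusion. A sheaf has Chern character $(0,\ldots,0,n)$ exactly when it has finite length $n$. Hence $\eta_{r,n}$ is the restriction of $\eta_r$ over $\Fr_{r,n}(Y,Z)$.

\begin{definition}
A framed sheaf $(E,\phi)$ is \emph{extendable} if $\phi$ is the restriction of an isomorphism $E^{\vee\vee}\simto\OO_Y^{\oplus r}$. A \emph{lift} of a family $(\mathscr E,\Phi)$ is a homomorphism $u\colon\mathscr E\to\OO_{Y\times B}^{\oplus r}$ restricting to $\Phi$.
\end{definition}

Framed sheaves in the image of $\eta_{r,n}$ are extendable. If $\HH^0(\OO_Z)=\BC$, two framings of $E$ differ by a constant matrix, so $(E,\phi)$ is extendable as soon as $E^{\vee\vee}$ is trivial.

A lift $u$ is injective on each fibre, because $u_b$ is an isomorphism near $Z$ and $\mathscr E_b$ is torsion free. By the local criterion of flatness, $u$ is injective with $B$-flat cokernel. This cokernel is a preimage of $(\mathscr E,\Phi)$ under $\eta_r$, and every preimage arises from a lift. Therefore \emph{a family with exactly one lift has exactly one preimage}.

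\subsection{From points to families}

\begin{lemma}\label{lem:lift}
Let $(\mathscr E,\Phi)$ be a family over $B$. If $\Hom(\mathscr E_b,\II_Z)=0$ for all closed points $b\in B$, it has at most one lift. If moreover $\Ext^1(\mathscr E_b,\II_Z)=0$ for all such $b$, it has exactly one.
\end{lemma}

\begin{proof}
Unique lifts glue, so we may assume $B=\Spec A$. For a finite $A$-module $N$ set
\[
\mathsf E^i(N)=\Ext^i_{Y\times B}(\mathscr E,\II_Z\otimes_{\BC}N).
\]
Two lifts differ by an element of $\mathsf E^0(A)^{\oplus r}$, and the obstruction to the existence of a lift lies in $\mathsf E^1(A)^{\oplus r}$. The functor $\mathsf E^i$ is half exact and takes values in finite $A$-modules. By flatness, its value on the residue field of $b$ is $\Ext^i(\mathscr E_b,\II_Z)$.

Suppose that these values vanish for all closed $b$. To see that $\mathsf E^i=0$, it is enough to treat $N=A/\mathfrak p$ with $\mathfrak p$ prime, which we do by induction on $\dim A/\mathfrak p$. Let $\mathfrak m\supsetneq\mathfrak p$ be maximal and choose $g\in\mathfrak m\setminus\mathfrak p$. By induction $\mathsf E^i(N/gN)=0$, so $g$ acts surjectively on $\mathsf E^i(N)$. Nakayama's lemma gives $\mathsf E^i(N)_{\mathfrak m}=0$.
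\end{proof}

\begin{lemma}\label{lem:ext}
Let $(E,\phi)$ be extendable of rank $r$. Then $\Hom(E,\II_Z)=0$. If every framed sheaf whose underlying sheaf is an extension $0\to\OO_Y\to E'\to E\to 0$ is extendable, then $\Ext^1(E,\II_Z)=0$.
\end{lemma}

\begin{proof}
The space $\Hom(E,\OO_Y)=\BC^r$ injects into $\Hom(E,\OO_Z)$, which proves the first claim.

Consider an extension $0\to\II_Z\to G\to E\to 0$, and let $0\to\OO_Y\to E'\to E\to0$ be its pushout. Then $G$ is the kernel of a map $\psi\colon E'\to\OO_Z$ extending the canonical map $\OO_Y\to\OO_Z$. The sheaf $E'$ is torsion free. Since $E$ is locally free near $Z$, the pair $(\psi,\phi)$ is a framing of $E'$. By assumption $\psi$ lifts to a map $u\colon E'\to\OO_Y$. The restriction of $u$ to $\OO_Y$ is a constant which equals $1$ on $Z$, so it is the identity. As $u(G)\subset\II_Z$, the map $u|_G$ splits the given extension.
\end{proof}

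The two lemmas combine to give our basic criterion.

\begin{prop}\label{prop:criterion}
If all $Z$-framed sheaves of ranks $r$ and $r+1$ are extendable, then $\eta_r$ is an isomorphism. If all $Z$-framed sheaves with Chern character $v_{r,n}$ or $v_{r+1,n}$ are extendable, then $\eta_{r,n}$ is an isomorphism. \qed
\end{prop}

In the opposite direction we have two necessary conditions.

\begin{lemma}\label{lem:necessary}
\textup{(a)} If $\eta_r$ or $\eta_{r,n}$ is an isomorphism, then $\HH^1(Y,\II_Z)=0$. In particular $\HH^0(\OO_Z)=\BC$.

\textup{(b)} If $r\geq 2$ and $\eta_{r,n}$ is an isomorphism, then $\Ext^1(\II_T,\II_Z)=0$ for every subscheme $T\subset U$ of length $n$.
\end{lemma}

\begin{proof}
(a) Choose $T\subset U$ of length $n$, taking $T=\emptyset$ in the case of $\eta_r$. The group $\HH^1(Y,\II_Z)=\HH^1(Y,1+\epsilon\II_Z)$ classifies the deformations of the framed line bundle $\OO_Y$ over $\BC[\epsilon]/\epsilon^2$. Let $\mathscr L$ be such a deformation. By assumption, the family $(\mathscr L\otimes\II_T)\oplus\OO^{\oplus r-1}$ has a lift. Its upper left entry is a map $\mathscr L\otimes\II_T\to\OO$ inducing the framing of $\mathscr L$. Since $Y$ is normal and $m\geq 2$, it extends across $T$ to a map $\mathscr L\to\OO$. This map is the identity modulo $\epsilon$, so $\mathscr L$ is the trivial deformation.

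(b) Apply Lemma \ref{lem:ext} to $E=\II_T\oplus\OO_Y^{\oplus r-2}$.
\end{proof}

In rank one, the usual determinant argument applies in every dimension.

\begin{prop}\label{prop:rank1}
The morphism $\eta_{1,n}$ is an isomorphism if and only if $\HH^1(Y,\II_Z)=0$ and every numerically trivial line bundle $L$ with $L|_Z\cong\OO_Z$ is trivial.
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{lem:necessary}(a) and from the framed sheaves $L\otimes\II_T$. Conversely, let $(\mathscr E,\Phi)$ be a family. The sheaf $\mathscr E$ is a perfect complex, and it agrees with $\det\mathscr E$ on the open set where it is locally free. This set contains $Z\times B$, and its complement has codimension at least $2$ in each fibre. Hence the identification extends to a map $\mathscr E\to\det\mathscr E$, and $\det\mathscr E$ inherits a framing. The fibres of $\det\mathscr E$ are trivial by hypothesis, so it has a lift by Lemma \ref{lem:lift}. This gives a lift of $\mathscr E$, which is unique by Lemmas \ref{lem:lift} and \ref{lem:ext}.
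\end{proof}

\section{Framed sheaves and Quot schemes of points}\label{sec:points}

In this section $Y$ is smooth. We show that, under the hypotheses of Theorem \ref{thmA}, a framed sheaf with Chern character $v_{r,n}$ is semistable, and then that its double dual is trivial. This leads to the proofs of Theorems \ref{thmA} and \ref{thmC}.

\subsection{Semistability of framed sheaves}
For an ample divisor $H$, set $q(\alpha,\beta)=\alpha\cdot\beta\cdot H^{m-2}$ and $q(\alpha)=q(\alpha,\alpha)$ on $N^1(Y)_{\BR}\subset\HH^2(Y,\BR)$. By the Hodge index theorem, $q$ is nondegenerate with exactly one positive eigenvalue. In particular,
\begin{equation}\label{eq:hodge}
\alpha\neq0,\ \ q(\alpha)\geq0,\ \ q(\alpha,\beta)=0\quad\Longrightarrow\quad q(\beta)\leq 0,\text{ with equality only if }\beta\in\BR\alpha.
\end{equation}
We need the following classical results.

\begin{theorem}\label{thm:simpson}
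Let $E$ be a $\mu_H$-semistable torsion free sheaf of rank $r$ on $Y$.
\begin{itemize}
\item[(a)] One has $2r\ch_2(E)\cdot H^{m-2}\leq q(c_1(E))$.
\item[(b)] If $c_1(E)=0$ and $\ch_2(E)\cdot H^{m-2}=0$, then $E^{\vee\vee}$ is locally free and is an iterated extension of unitary flat bundles.
\end{itemize}
\end{theorem}

Part (a) is Bogomolov's inequality \cite[Thm.~7.3.1]{HL}. Passing to $E^{\vee\vee}$ can only increase $\ch_2\cdot H^{m-2}$, so in (b) this number remains zero, by (a). Then \cite[Thm.~2]{Simpson} says that $E^{\vee\vee}$ is an iterated extension of stable bundles with vanishing Chern classes. These are unitary flat by \cite{UY}.

Let $D$ be of non-negative type, with prime components $D_j$. Fix $H$ and $P$ as in the definition, with $q(P)>0$ if $D$ is of positive type. If $D$ is not of positive type, then $q\leq 0$ on effective combinations of the $D_j$. Since $q(D_i,D_j)\geq0$ for $i\neq j$, the form $q$ is then negative semidefinite on the span of the $D_j$. Thus
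\begin{equation}\label{eq:radical}
\text{either}\quad q(P)>0,\qquad\text{or}\quad q(P,D_j)=0\ \text{ for all }j.
\end{equation}
If $L|_D$ is trivial, then $c_1(L)\cdot[P]=0$ in $\HH^4(Y,\BQ)$. So condition (ii) of Theorem \ref{thmA} implies:
\begin{equation}\label{eq:ii}
L|_D\cong\OO_D\ \text{ and }\ c_1(L)\in\BR[P]\quad\Longrightarrow\quad L\cong\OO_Y.
\end{equation}

\begin{lemma}\label{lem:sub}
Let $E$ be a $D$-framed sheaf and let $G\subset E$ be a saturated subsheaf of rank $s>0$. Then $q(c_1(G),D_j)\leq0$ for all $j$. If equality holds for all $j$, then $(\det G)|_D$ is trivial, and so is $G|_D$ if $G$ is locally free.
\end{lemma}

\begin{proof}
Near $D$ the inclusion induces a map $\det G\to\Lambda^sE$. It does not vanish at any point of codimension one, because $E/G$ is torsion free. Choose a general linear projection $E|_D=\OO_D^{\oplus r}\to\OO_D^{\oplus s}$. We obtain a section $\sigma$ of $(\det G)^{-1}|_D$ which does not vanish identically on any $D_j$. Its zero divisor on $D_j$ has degree $-q(c_1(G),D_j)$, which is therefore non-negative. If all these degrees are zero, then $\sigma$ vanishes nowhere. When $G$ is locally free, $\sigma$ is the determinant of $G|_D\to\OO_D^{\oplus s}$, so this map is then an isomorphism.
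\end{proof}

\begin{prop}\label{prop:semistable}
Assume \textup{(ii)}. Then every $D$-framed sheaf $E$ with $c_1(E)=0$ and $\ch_2(E)=0$ is $\mu_H$-semistable.
\end{prop}

\begin{proof}
Suppose not, and let $0=E_0\subset\cdots\subset E_\ell=E$ be the Harder--Narasimhan filtration. Let $r_i$ be the rank of $E_i/E_{i-1}$, and set
\[
\xi_i=c_1(E_i/E_{i-1})/r_i,\qquad \mu_i=q(\xi_i,H),\qquad p_i=q(\xi_i,P).
\]
Then $\mu_1>\cdots>\mu_\ell$ and $\mu_1>0$. Theorem \ref{thm:simpson}(a), applied to the factors, gives
\begin{equation}\label{eq:bog}
\sum_i r_i\,q(\xi_i)\geq 2\ch_2(E)\cdot H^{m-2}=0.
\end{equation}
Summation by parts and Lemma \ref{lem:sub} give
\begin{equation}\label{eq:abel}
\sum_i r_i\mu_ip_i=\sum_{i<\ell}(\mu_i-\mu_{i+1})\,q(c_1(E_i),P)\leq0.
\end{equation}
Put $a=q(H)>0$, $b=q(H,P)>0$ and $c=q(P)\geq0$. By the Hodge index theorem, $b^2-ac\geq0$ and the Gram determinant of $H,P,\xi_i$ is non-negative. The latter inequality reads
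\[
(b^2-ac)\,q(\xi_i)\leq 2b\mu_ip_i-ap_i^2-c\mu_i^2.
\]
Multiply it by $r_i$ and sum over $i$. By \eqref{eq:bog} and \eqref{eq:abel} we find
\[
a\sum_i r_ip_i^2+c\sum_i r_i\mu_i^2\leq0.
\]
Hence $p_i=0$ for all $i$, and $c=0$. Now \eqref{eq:hodge} gives $q(\xi_i)\leq0$ for all $i$, and \eqref{eq:bog} forces equality. Thus $c_1(E_1)\in\BR[P]$. By \eqref{eq:radical} and Lemma \ref{lem:sub}, the line bundle $\det E_1$ is trivial on $D$. It is trivial by \eqref{eq:ii}, contradicting $\mu_1>0$.
\end{proof}

\subsection{Flat bundles trivial on the divisor}
When $q(P)=0$ we use a theorem of Totaro.

\begin{theorem}[{\cite[Thm.~2.1]{Totaro}}]\label{thm:totaro}
Let $P_1,P_2,P_3$ be pairwise disjoint, connected, nonzero effective divisors on a smooth projective variety, with proportional rational cohomology classes. Then they are positive rational multiples of fibres of a morphism onto a smooth curve.
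\end{theorem}

For divisors of positive type, the use of the index theorem in the next proof is classical; compare \cite{Nori}.

\begin{lemma}\label{lem:flat}
Assume that $D$ is connected, and that either $D$ is of positive type or \textup{(ii)} holds. Then every unitary flat bundle $V$ on $Y$ such that $V|_D$ is holomorphically trivial is trivial.
\end{lemma}

\begin{proof}
By the maximum principle, a holomorphic section of $V|_{D_{\mathrm{red}}}$ has constant norm. It is therefore locally constant in flat unitary frames. So the monodromy of $V$ is trivial on $\pi_1(D)$.

Suppose that $V$ is nontrivial. Its monodromy group is finitely generated and linear, so it has a nontrivial finite quotient by Malcev's theorem. This gives a connected \'etale cover $g\colon Y'\to Y$ of degree $e\geq2$ such that $g^{-1}(D)$ is a disjoint union of $e$ copies of $D$. Accordingly $g^*P=P_1+\cdots+P_e$. For the form defined by $g^*H$, the classes of the $P_i$ are nonzero, pairwise orthogonal, and of square $q(P)\geq0$. By \eqref{eq:hodge} they are proportional and $q(P)=0$. Hence $D$ is not of positive type, and (ii) holds.

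If $e=2$, then $g_*\OO_{Y'}=\OO_Y\oplus L$, where $L$ has order $2$ and $g^*L$ is trivial. So $L|_D$ is trivial, against (ii).

Let $e\geq3$. By \eqref{eq:radical}, a component of $D$ meeting $\Supp P$ is contained in $\Supp P$. Thus $\Supp P=\Supp D$, and the $P_i$ are connected. By Theorem \ref{thm:totaro}, for some $k>0$ the bundle $\OO_{Y'}(kP_1)$ is trivial in a neighbourhood of $P_1$. It follows that $\OO_Y(kP)|_D$ is trivial, against \eqref{eq:ii}.
\end{proof}

\subsection{The comparison theorem}\label{sec:proofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
\emph{Necessity.} Suppose that $\eta_{r,n}$ is an isomorphism for some $n$, and choose $T\subset U$ of length $n$. Condition (i) is Lemma \ref{lem:necessary}(a). If $L$ is as in (ii), then
\[
L\oplus(L^{-1}\otimes\II_T)\oplus\OO_Y^{\oplus r-2}
\]
admits a framing and has Chern character $v_{r,n}$. Its double dual must be trivial, so $L$ is trivial. If $m=2$, Lemma \ref{lem:necessary}(b) and Serre duality give
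\begin{equation}\label{eq:adjoint}
\HH^1(Y,\II_T(K_Y+D))=0.
\end{equation}
This forces $n\leq h^0(K_Y+D)$, so $\eta_{r,n}$ is not an isomorphism for large $n$.

\emph{Sufficiency.} Assume $m\geq3$, (i) and (ii). Condition (i) says that $\HH^0(\OO_D)=\BC$ and that $\HH^1(\OO_Y)\to\HH^1(\OO_D)$ is injective. Let $E$ be a framed sheaf with Chern character $v_{s,n}$, for any $s\geq1$. By Proposition \ref{prop:criterion}, it suffices to show that $F=E^{\vee\vee}$ is trivial.

Since $m\geq3$, we have $\ch_2(E)=0$. By Proposition \ref{prop:semistable} and Theorem \ref{thm:simpson}(b), $F$ is an iterated extension of unitary flat bundles, and it is trivial on $D$. We prove that any such bundle is trivial, by induction on the rank. Let $V\subset F$ be the first step of the filtration. Then $V|_D$ is trivial by Lemma \ref{lem:sub}, so $V$ is trivial by Lemma \ref{lem:flat}. The inclusion $V|_D\to F|_D$ is given by a constant matrix, so it splits with trivial cokernel. By induction $F/V$ is trivial. The class of $0\to V\to F\to F/V\to0$ is thus a matrix of elements of $\HH^1(\OO_Y)$ restricting to zero on $D$. It vanishes, and $F$ is trivial.

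\emph{Divisors of positive type.} Clearly (i) implies $\HH^0(\OO_D)=\BC$. Conversely, assume $q(P)>0$ and $\HH^0(\OO_D)=\BC$. Numerically trivial line bundles are unitary flat, so they inject into $\Pic D$ by Lemma \ref{lem:flat}. If $L$ is as in (ii), then $q(L,P)=q(L)=0$. By \eqref{eq:hodge}, $L$ is numerically trivial, hence trivial. Moreover, the kernel of $\Pic^0Y\to\Pic D$ is a group scheme with one point, and is reduced since the characteristic is zero. So $\HH^1(\OO_Y)\to\HH^1(\OO_D)$ is injective, which gives (i).

Finally, a nef divisor with $\nu(D)\geq2$ is of positive type. It satisfies (i) by Kawamata--Viehweg vanishing, recalled in Theorem \ref{thm:KV} below.
\end{proof}

\begin{example}
Let $S$ be the blowup of $\BP^2$ at nine distinct points of a smooth cubic, with strict transform $C$. Take $Y=S\times\BP^1$ and $D=C\times\BP^1$. Then $D$ is nef with $\nu(D)=1$, and (i) holds. For very general points $\Pic Y\to\Pic D$ is injective, so all $\eta_{r,n}$ are isomorphisms. For the base points of a pencil of cubics, $\OO_Y(D)$ violates (ii), so no $\eta_{r,n}$ with $r\geq2$ is an isomorphism.
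\end{example}

\begin{example}\label{ex:quintic}
Theorem \ref{thmA} is false without the hypothesis of non-negative type. Let $X\subset\BP^4$ be a general quintic, with hyperplane class $h$. Its $2875$ lines are pairwise disjoint and have normal bundle $\OO(-1)^{\oplus2}$ \cite{JK}. Let $C$ be the union of five of them. Since $\det N_C=\OO_C(-2)$ and $\HH^2(\OO_X(2))=0$, the Serre construction gives a vector bundle
\[
0\to\OO_X(1)\to F\to\II_C(-1)\to0,\qquad F|_C\cong N_C(1)\cong\OO_C^{\oplus2}.
\]
It is nontrivial, as it contains $\OO_X(1)$. Since $[C]=h^2$ and $\chi(\OO_C(-1))=0$, we have
\[
\ch(F)=e^h+e^{-h}-\ch(\OO_C(-1))=(2,0,0,0).
\]
Let $Y$ be the blowup of $X$ along one of the five lines, with exceptional divisor $D\cong\BP^1\times\BP^1$. Then (i) holds, and $\Pic Y\to\Pic D$ is an isomorphism. Yet the pullback of $F\oplus\OO_X^{\oplus r-2}$ is nontrivial and admits a framing. Its subsheaves of colength $n$, with quotient supported away from $D$, show that $\eta_{r,n}$ is not surjective for any $r\geq2$ and $n\geq0$.
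\end{example}

\subsection{Arbitrary framings on projective space}

\begin{lemma}\label{lem:Pm}
If $Z\subset\BP^m$ has positive dimension, every $Z$-framed sheaf $E$ is $\mu$-semistable of slope $0$.
\end{lemma}

\begin{proof}
Let $\gamma\colon C\to\BP^m$ be the normalisation of an integral curve in $Z$. Then $\gamma^*E$ is trivial, so $c_1(E)=0$. By openness of semistability, $(g\gamma)^*E$ is a semistable bundle of degree $0$ for general $g\in\mathrm{PGL}_{m+1}$. Let $G\subset E$ be saturated. A general translate $g\gamma(C)$ avoids the locus where $E$ or $E/G$ is not locally free, since this has codimension at least $2$. Then $(g\gamma)^*G$ is a subbundle of $(g\gamma)^*E$, so $c_1(G)\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
On $\BP^m$ the conditions $\HH^1(\II_Z)=0$ and $\HH^0(\OO_Z)=\BC$ are equivalent. By Lemma \ref{lem:necessary}(a) we may assume them, and by Proposition \ref{prop:rank1} we may assume $r\geq2$. Let $T\subset U$ consist of $n$ collinear points.

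If $\dim Z=0$, then $Z$ is a point. Choose a linear subspace $\Pi$ of codimension $2$ avoiding it. The exact sequence $0\to\OO(-1)\to\OO^{\oplus2}\to\II_\Pi(1)\to0$ shows that $\II_\Pi(1)\oplus\II_T(-1)\oplus\OO^{\oplus r-2}$ has Chern character $v_{r,n}$. This sheaf admits a framing and has nontrivial double dual, so $\eta_{r,n}$ is not surjective.

If $\dim Z\geq1$ and $m\geq3$, let $E$ be framed with Chern character $v_{s,n}$. By Lemma \ref{lem:Pm} and Theorem \ref{thm:simpson}(b), $E^{\vee\vee}$ is an iterated extension of unitary flat bundles. On $\BP^m$ it is therefore trivial, and Proposition \ref{prop:criterion} applies.

It remains to treat $m=2$ and $\dim Z=1$. Since $\HH^0(\OO_Z)=\BC$, the scheme $Z$ has no isolated or embedded points, so it is a curve of some degree $d$. If $n>\max(0,d-2)$, then $T$ fails to impose independent conditions on $\OO(d-3)$. So \eqref{eq:adjoint} fails and $\eta_{r,n}$ is not an isomorphism.

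Let $n\leq\max(0,d-2)$, and let $E$ be framed with Chern character $v_{s,n}$. The bundle $G=E^\vee$ is $\mu$-semistable, with $c_1(G)=0$ and $c=c_2(G)\leq n$. Hence $\HH^0(G(-1))=\HH^2(G(-2))=0$. The Beilinson spectral sequence then exhibits $G$ as the cohomology of a monad
\[
\OO(-1)^{\oplus c}\to\OO^{\oplus s+2c}\xrightarrow{\ \beta\ }\OO(1)^{\oplus c},
\]
as in \cite[Sec.~2.1]{Nakajima}. If $c=0$, then $G$ is trivial. Suppose $c>0$, so that $c\leq d-2$. The Buchsbaum--Rim complex \cite[A2.6]{Eisenbud} resolves $\ker\beta$, its $i$-th term being a sum of copies of $\OO(-c-i)$ for $i\geq0$. So $\ker\beta$ is $c$-regular, and $\HH^1(G(k))=0$ for $k\geq c-1$. In particular
\[
\HH^1(E^{\vee\vee}(-d))\cong\HH^1(G(d-3))^\vee=0.
\]
The inverse of the framing therefore lifts to a map $\OO^{\oplus s}\to E^{\vee\vee}$, whose determinant is a nonzero constant. So $E^{\vee\vee}$ is always trivial, and Proposition \ref{prop:criterion} applies again.
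\end{proof}

\section{Framed sheaves with arbitrary Chern character}\label{sec:normal}

In this section we prove Theorem \ref{thmB}, by extending a framing first to a formal neighbourhood and then to a Zariski neighbourhood. The arguments here and in Section \ref{sec:families} work over any algebraically closed field of characteristic $0$.

\subsection{Formal lifting and algebraisation}

\begin{theorem}[Kawamata--Viehweg]\label{thm:KV}
Let $X$ be a smooth projective variety. Let $N$ be a nef $\BQ$-divisor whose fractional part has simple normal crossing support. Then $\HH^i(X,\OO_X(-\lceil N\rceil))=0$ for $i<\nu(N)$.
\end{theorem}

For big $N$ this is the Serre dual of \cite[Thm.~9.1.18]{Lazarsfeld}. The general case follows by induction on $\dim X$, restricting to a general sufficiently ample divisor.

\begin{lemma}\label{lem:algebraise}
Let $M$ be a nef effective divisor with $\nu(M)\geq2$ on a smooth projective variety $X$ of dimension $m$. Let $F$ be a vector bundle on $X$. Then every $\hat s\in\varprojlim_k\HH^0(F|_{kM})$ comes from a section of $F$ on a Zariski neighbourhood of $M$.
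\end{lemma}

\begin{proof}
Choose a very ample $H$ and a general linear projection $X\dashrightarrow\BP^{m-2}$. Let $K$ be the function field of $\BP^{m-2}$, and let $S\subset X_K$ be the generic fibre of the closure of the graph. It is a smooth projective surface over $K$, cut out by $m-2$ hyperplanes, and has the same function field as $X$. Each component of $M$ dominates $\BP^{m-2}$, so $X$ and $S$ have the same local rings at the generic points of $M$.

On $S$ the divisor $M$ is nef with positive square, hence big. By Fujita's vanishing theorem \cite[Thm.~1.4.35]{Lazarsfeld} and Serre duality, there is $l>0$ such that
\[
\HH^i(S,F(-lH-jM))=0\qquad\text{for }i=0,1\text{ and all }j\geq0.
\]
By bigness, $aM\sim lH+N$ on $S$ for some $a>0$ and some effective divisor $N$. Hence, for all $k\geq a$,
\[
\HH^0(S,F(N))\simto\HH^0(S,F(N)|_{kM}).
\]
Thus the image of $\hat s$ comes from a section of $F(N)$ on $S$. This is a rational section $s$ of $F$ on $X$, which agrees with $\hat s$ to all orders at the generic points of $M$.

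Let $x\in M$, and let $f$ be a local equation of $M$. Write $s=t/g$ with $t\in F_x$ and $0\neq g\in\OO_{X,x}$. The element $t-g\hat s$ of $F_x/f^kF_x$ vanishes at the generic points of $kM$. It is zero, since $kM$ has no embedded points. So $t\in\bigcap_k(gF_x+f^kF_x)=gF_x$, and $s$ is regular at $x$. The absence of embedded points also gives $s=\hat s$ on every $kM$.
\end{proof}

\begin{prop}\label{prop:nbhd}
In the situation of Lemma \ref{lem:algebraise}, assume that $\nu(M)\geq3$ and that $M_{\mathrm{red}}$ has simple normal crossings. If $F|_{M_{\mathrm{red}}}$ is trivial, then $F$ is trivial on a Zariski neighbourhood of $M$.
\end{prop}

\begin{proof}
Let $M_1<M_2<\cdots$ be the distinct divisors $\lceil tM\rceil$, for $t\in\BQ_{>0}$. Then $M_1=M_{\mathrm{red}}$ and $M_{k+1}-M_k\leq M_1$. So $G_k=\OO_X(-M_k)/\OO_X(-M_{k+1})$ is an $\OO_{M_1}$-module. By Theorem \ref{thm:KV}, both $\HH^1(\OO_X(-M_k))$ and $\HH^2(\OO_X(-M_{k+1}))$ vanish, hence $\HH^1(G_k)=0$.

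Since $F|_{M_1}$ is trivial, $F\otimes G_k$ is a sum of copies of $G_k$. Therefore $\HH^0(F|_{M_{k+1}})\to\HH^0(F|_{M_k})$ is surjective for all $k$. The $M_k$ include all multiples of $M$, so a frame of $F|_{M_1}$ lifts to formal sections. By Lemma \ref{lem:algebraise} these are defined on a neighbourhood of $M$, and they form a frame on a smaller one.
\end{proof}

\subsection{Normal varieties}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\eta_r$ is an isomorphism, then $\HH^0(\OO_Z)=\BC$ by Lemma \ref{lem:necessary}(a). If a prime divisor $\Delta$ is disjoint from $Z$, then $\OO_Y(\Delta)\oplus\OO_Y^{\oplus r-1}$ admits a framing but does not embed in $\OO_Y^{\oplus r}$. So both conditions are necessary.

Assume them, and let $E$ be a framed sheaf of any rank. Let $\rho\colon X\to Y$ be the given resolution and $M$ the nef divisor on it. After blowing up further and pulling back $M$, we may assume that $M_{\mathrm{red}}$ has simple normal crossings and that $F=\rho^*E/\mathrm{torsion}$ is locally free. Near $M$ we have $F=\rho^*E$, and $M_{\mathrm{red}}$ maps to $Z$. So $F$ is trivial near $M$ by Proposition \ref{prop:nbhd}.

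Since $\rho$ is proper, there is an open neighbourhood $Y_0$ of $Z$ such that $E|_{Y_0}$ is locally free and its pullback is trivial. As $\rho_*\OO_X=\OO_Y$, the bundle $E|_{Y_0}$ is trivial. The closed set $Y\setminus Y_0$ is disjoint from $Z$, so it has codimension at least $2$. Hence $E^{\vee\vee}$ is trivial, $E$ is extendable, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{corollary}\label{cor:affine}
Let $Y$ be a normal projective variety of dimension at least $3$. Let $Z$ be either an ample effective Cartier divisor, or the reduced complement of a nonempty affine open subset. Then
\[
\coprod_{n\geq0}\Quot_U(\OO^{\oplus r},n)\simto\Fr_r(Y,Z).
\]
\end{corollary}

\begin{proof}
In the first case take any projective resolution $\rho$ and $M=\rho^*Z$. The group $\HH^1(\OO_Y(-Z))$ injects into $\HH^1(\OO_X(-M))=0$, so $\HH^0(\OO_Z)=\BC$.

In the second case, choose a closed embedding $U\subset\BA^N$ and resolve the rational map $Y\dashrightarrow\BP^N$. The pullback $M$ of the hyperplane at infinity is nef and big, with support $\rho^{-1}(Z)$, which we may assume to have simple normal crossings. Theorem \ref{thm:KV}, applied to a small multiple of $M$, shows that $M_{\mathrm{red}}$ is connected. So again $\HH^0(\OO_Z)=\BC$.

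In both cases $U$ is affine, so its complete subschemes are finite. Now apply Theorem \ref{thmB}.
\end{proof}

\begin{remark}\label{rmk:sharp}
The bound $3$ in Theorem \ref{thmB} is sharp. Take $Y=\BP^2\times\BP^{m-2}$ and $D=\ell\times\BP^{m-2}$, for a line $\ell$. Then $D$ is nef with $\nu(D)=2$, and it meets every divisor. The pullback of a nontrivial framed bundle on $\BP^2$ is not in the image of $\eta_r$.
\end{remark}

\begin{remark}
Theorem \ref{thmB} also covers quotients with support of positive dimension. For instance, it applies to the resolved conifold $U=\mathrm{Tot}(\OO_{\BP^1}(-1)^{\oplus2})$ inside its projective bundle compactification, where the divisor at infinity is nef and big.
\end{remark}

\section{Relation to the framed loop quiver}\label{sec:derived}

In this section $m\geq3$ and $D=\{z_0=0\}\subset\BP^m$. We prove Theorem \ref{thmD} by writing down a family of framed complexes over a derived scheme. The family is a differential graded version of the extended monads of \cite{HG}, and the derived scheme is built by the Maurer--Cartan construction, as in \cite{BCHR}. For a derived category version of the ADHM construction on $\BP^2$, see \cite{Gammelgaard}.

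Let $\Perf(\BP^m)$ be the derived stack of perfect complexes \cite{TV}. Its tangent complex at $K$ is $\RR\Hom(K,K)[1]$. As in \cite{Spaide}, the derived stack of framed complexes is the fibre of $\Perf(\BP^m)\to\Perf(D)$ over $\OO_D^{\oplus r}$. We let $\dFr_{r,n}(\BP^m,D)$ be its open substack of torsion free sheaves with Chern character $v_{r,n}$. By uniqueness of lifts, families of such framed sheaves have no nontrivial automorphisms. So the classical truncation of this substack is $\Fr_{r,n}(\BP^m,D)$.

\subsection{The derived quiver moduli space}\label{sec:dgquiver}
Set $V=\BC^n$ and $W=\BC^r$, and let $\Lambda$ be the exterior algebra on generators $e_1,\ldots,e_m$ of degree $1$. Grade $M=(V\otimes\Lambda)\oplus W$ by placing $V\otimes\Lambda^p$ in degree $p+1-m$ and $W$ in degree $0$. Consider the graded subspaces
\[
\fa=(\End V\otimes\Lambda)\oplus\Hom(W,V)\oplus\Hom(V,W),\qquad\fa_+=\fa\oplus\End W
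\]
of $\End M$, where:
\begin{itemize}
\item $\End V\otimes\Lambda$ acts on $V\otimes\Lambda$ by left multiplication, and kills $W$;
\item $i\in\Hom(W,V)$ acts as the map $W\to V\otimes\Lambda^m$, of degree $1$, and kills $V\otimes\Lambda$;
\item $j\in\Hom(V,W)$ acts as the map $V\otimes\Lambda^0\to W$, of degree $m-1$, and kills the other summands.
\end{itemize}
Both subspaces are closed under composition. Indeed, $i\circ j=ij\otimes e_1\cdots e_m$ and $j\circ i=0$, while the products of $i$ or $j$ with $\End V\otimes\Lambda^{>0}$ vanish in either order. In particular, multiplication by $e_k$ graded commutes with $\fa_+$.

Let $R$ be the free graded commutative algebra on the spaces $(\fa^p)^\vee$, for $p\geq1$, placed in degree $1-p$. Let $\Theta\in R\otimes\fa^{\geq1}$ be the tautological element, of total degree $1$. Give $R$ the differential $d$ determined by
\begin{equation}\label{eq:MC}
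d\Theta+\Theta^2=0,
\end{equation}
and set
\[
\mathbf X=[\Spec R/\GL(V)],\qquad\mathbf X_+=[\Spec R/(\GL(V)\times\GL(W))].
\]
An element $\theta=\sum_kA_ke_k+i$ of $\fa^1$ is a representation of the $r$-framed $m$-loop quiver, and $\theta^2=\sum_{k<l}[A_k,A_l]e_ke_l$. Call $\theta$ \emph{stable} if $i(W)$ generates $V$ under the $A_k$. The group $\GL(V)$ acts freely on the stable locus. The quotient $\mathcal N$ is a smooth variety, the \emph{non-commutative Quot scheme}.

Let $\mathbf X^{\st}\subset\mathbf X$ be the stable locus. Its truncation is the subscheme $\{\theta^2=0\}\subset\mathcal N$, which is $\Quot_{\BA^m}(\OO^{\oplus r},n)$ \cite{HG,BR}.

\subsection{The universal complex}
Let $K$ be the graded bundle on $\BP^m$ with $K^p=M^p\otimes\OO(p)$. For $a\in\fa_+^p$ set $\widetilde a=z_0^pa$. This defines an algebra homomorphism $\fa_+\to\End K$. The endomorphism $\kappa=-\sum_kz_ke_k$ has square zero and graded commutes with every $\widetilde a$. By \eqref{eq:MC},
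\[
\mathscr K=\bigl(R\otimes K,\ d+\kappa+\widetilde\Theta\bigr)
\]
is a perfect complex on $\BP^m\times\Spec R$, equivariant for $\GL(V)\times\GL(W)$. Its fibre at a $\BC$-point $\theta$ is $K_\theta=(K,\kappa+z_0\theta)$.

On $D$ the term $\widetilde\Theta$ vanishes, and the summand of $K$ coming from $V\otimes\Lambda$ is an exact Koszul complex. So the projection $\mathscr K|_D\to R\otimes W\otimes\OO_D$ is an equivariant quasi-isomorphism. We obtain a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\mathbf X_+&\longrightarrow&\Perf(\BP^m)\\
\big\downarrow&&\big\downarrow\\
B\GL(W)&\longrightarrow&\Perf(D).
\end{array}
\end{equation}

\begin{lemma}\label{lem:etale}
Both horizontal maps in \eqref{eq:square} are \'etale.
\end{lemma}

\begin{proof}
We check that they induce quasi-isomorphisms of tangent complexes at all $\BC$-points. For the lower map, this is the equality $\RR\Gamma(D,\OO_D)=\BC$.

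The tangent complex of $\mathbf X_+$ at $\theta$ is $(\fa_+,[\theta,-])[1]$. A cocycle $a$ of degree $p\geq1$ defines a point $\theta+\epsilon a$ over the dual numbers, with $\deg\epsilon=1-p$. This point is sent to the complex with differential $\kappa+\widetilde\theta+\epsilon\widetilde a$. In degree $0$, the tangent map is the derivative of the group action on $K$. So we must show that
\[
(\fa_+,[\theta,-])\to\RR\Hom(K_\theta,K_\theta),\qquad a\mapsto\widetilde a,
\]
is a quasi-isomorphism. Denote its cone by $C_\theta$.

The complexes $C_{t\theta}$ are the fibres of a perfect complex on the affine line. For $t\neq0$, the substitution $z_0\mapsto tz_0$ and multiplication by $t^p$ on $\fa_+^p$ identify $C_\theta$ with $C_{t\theta}$. By semicontinuity, it is enough to prove that $C_0$ is acyclic.

Let $o=[1:0:\cdots:0]$. The complex $K_0$ is the sum of $W\otimes\OO$ and the Koszul resolution of $V\otimes\OO_o[-1]$. The map thus splits into four blocks, which are direct sums of shifts of
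\[
\Lambda\to\Ext^*(\OO_o,\OO_o),\quad\BC\to\Ext^*(\OO,\OO_o),\quad\BC[-m]\to\Ext^*(\OO_o,\OO),\quad\BC\to\HH^*(\BP^m,\OO).
\]
The last map is an isomorphism. The first three can be computed in the chart $z_0=1$, where they are the standard isomorphisms given by the Koszul resolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Taking fibres in \eqref{eq:square} gives an \'etale morphism from $\mathbf X$ to the derived stack of framed complexes.

Consider a family of stable data $(A_1,\ldots,A_m,i)$ with commuting $A_k$ over an ordinary scheme. Let $W\otimes\OO\to\mathscr Q$ be the associated quotient. The summand of $K_\theta$ coming from $V\otimes\Lambda$ is the Koszul complex of the operators $z_0A_k-z_k$, which resolves $\mathscr Q[-1]$. Hence $K_\theta$ is quasi-isomorphic to $[W\otimes\OO\to\mathscr Q]$, that is, to the kernel of the quotient with its natural framing. We get an \'etale morphism
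\[
\mathbf X^{\st}\to\dFr_{r,n}(\BP^m,D)
\]
whose truncation is $\eta_{r,n}$. This truncation is an isomorphism, by \cite{CR} or Theorem \ref{thmC}. An \'etale morphism of derived stacks which is an isomorphism on truncations is an equivalence.

Now let $m=3$. Let $\tau\colon\fa^3\to\BC$ be the trace of the coefficient of $e_1e_2e_3$. The pairing $(a,b)\mapsto\tau(ab)$, with $a\in\fa^{\leq1}$ and $b\in\fa^{\geq2}$, identifies $(\fa^2)^\vee$ with $\fa^1$ and $(\fa^3)^\vee$ with $\fa^0=\End V$. Set
\[
f(\theta)=\tfrac13\tau(\theta^3)=\Tr A_1[A_2,A_3].
\]
For $g\in\fa^0$, $a\in\fa^1$ and $b\in\fa^2$, the multiplication rules give
\[
\tau(a\theta^2)=\dd f_\theta(a),\qquad\tau(g[\theta,b])=\tau([g,\theta]b).
\]
So $R$ is freely generated over $\BC[\fa^1]$ by $\fa^1$ in degree $-1$ and $\fa^0$ in degree $-2$. Up to an overall sign in each degree, its differential is $a\mapsto\dd f(a)$ and $g\mapsto[g,\theta]$.

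The map $g\mapsto[g,\theta]$ is the infinitesimal action of $\GL(V)$. On the stable locus it is the inclusion of a subbundle, whose cokernel is the pullback of $T_{\mathcal N}$. There, the quotient of $R$ by the differential ideal generated by $\fa^0$ is the pullback of the Koszul algebra $(\Lambda^\bullet T_{\mathcal N},\dd f)$. The quotient map is equivariant. It is a quasi-isomorphism, because locally $R$ is the tensor product of this Koszul algebra with the symmetric algebra of a contractible complex. The Koszul algebra defines the derived critical locus of $f$ on $\mathcal N$, which is therefore equivalent to $\mathbf X^{\st}$.
\end{proof}

\subsection{The 3-dimensional case}
Write $\mathrm Q=\Quot_{\BA^3}(\OO^{\oplus r},n)$, and let $\BL$ denote the truncated cotangent complex. Since $\mathrm Q=\{\dd f=0\}$ \cite[Thm.~2.6]{BR}, the Hessian of $f$ defines the critical obstruction theory
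\[
\BE_{\crit}=\bigl[T_{\mathcal N}|_{\mathrm Q}\to\Omega_{\mathcal N}|_{\mathrm Q}\bigr]\to\BL_{\mathrm Q}.
\]
Let $\mathscr E$ be the universal framed sheaf, and let $\pi$ be the projection to $\Fr_{r,n}(\BP^3,D)$. The obstruction theory of framed sheaves \cite{Oprea} is
\[
\BE=\RR\pi_*\RR\mathscr Hom(\mathscr E(-D),\mathscr E\otimes\omega_\pi)[2]\to\BL_{\Fr_{r,n}(\BP^3,D)}.
\]
Here we take the morphism to be the one defined by the Atiyah class of $\mathscr E$, lifted to $\Ext^1(\mathscr E,\mathscr E(-D)\otimes\pi^*\BL)$ by the trivialisation along $D$ that the universal framing provides.

\begin{corollary}\label{cor:pot}
For all $r\geq1$ and $n\geq0$ there is an isomorphism $\BE_{\crit}\cong\eta_{r,n}^*\BE$ of perfect obstruction theories over $\BL_{\mathrm Q}$.
\end{corollary}

\begin{proof}
The cotangent complex of a derived scheme restricts to an obstruction theory on its truncation, compatibly with equivalences \cite[Sec.~1]{STV}. For the derived critical locus of $f$, this obstruction theory is $\BE_{\crit}$.

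The tangent map of a morphism to $\Perf(\BP^3)$ or $\Perf(D)$ is the Atiyah class of the corresponding family \cite[App.~A]{STV}. The tangent complex of $\dFr_{r,n}(\BP^3,D)$ is the fibre of restriction to $D$, namely $\RR\pi_*\RR\mathscr Hom(\mathscr E,\mathscr E(-D))[1]$. The tangent map of the inclusion of the truncation is thus the Atiyah class of $\mathscr E$, with its trivialisation along $D$ given by the framing. By Grothendieck duality, the resulting obstruction theory is $\BE$. The claim follows from Theorem \ref{thmD}.
\end{proof}

\end{document}
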